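# Homeomorphism groups determine topological vector spaces up to realcompactification, and no further

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a reconstruction theorem for homeomorphism groups that assumes no countability, completeness or local compactness. For arbitrary topological vector spaces $E,F$, it shows that every isomorphism $\mathrm{Homeo}(E)\to\mathrm{Homeo}(F)$ is induced by a homeomorphism of the Hewitt realcompactifications. This homeomorphism maps $E$ onto $F$ if just one of the spaces is normal, is sequentially complete, or has $G_\delta$ points. We also construct, in ZFC, non-homeomorphic locally convex spaces with isomorphic homeomorphism groups. This answers a question stated by Fonf and Rubin.

## 1. Introduction

Spaces are Hausdorff. Topological vector spaces (TVS) are real and nonzero. A class of pairs $(X,G)$ with $G\le \mathrm{Homeo}(X)$ is *faithful* if every isomorphism between two of its groups is conjugation by a homeomorphism of the spaces. The support of $g$ is the closure of $\{x:gx\ne x\}$. The group $G$ is *locally moving* if every nonempty open set contains the support of a nontrivial element. We write $D(X,G)$ for the set of points with somewhere dense orbit.

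### Known results

Rubin [R1] proved faithfulness for locally dense actions on locally compact spaces and for manifolds over normed spaces. Rubin and Yomdin [RY] treated many subgroups in the normed case. For locally convex spaces there are two further results.

* Leiderman and Rubin [LR] (see [FR, §4]) treated open subsets of locally convex spaces that are normal **and** have a nonempty open set meeting every line in a bounded set. The second condition implies that points are $G_\delta$.
* Fonf and Rubin [FR] treated open subsets of metrizable locally convex spaces.

The second result follows from the main theorem of [FR], which we recall. An open set $U$ is *flexible* if it has a dense subset $D$ such that, for each infinite $A\subseteq D$ without accumulation points in $X$, there is a nonempty open $V$ satisfying:

> (†) For each nonempty open $W\subseteq V$, some $g\in G$ is the identity near infinitely many points of $A$ and sends infinitely many points of $A$ into $W$.

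Suppose that $(X,G)$ and $(Y,H)$ both satisfy these conditions:

* **(a)** The space is regular and first countable, and the group is locally moving.
* **(b)** Of any two distinct points of $D(X,G)$, one has a somewhere dense orbit under the elements that are the identity near the other.
* **(c)** $D(X,G)$ is dense and the flexible sets cover the space.

Then every isomorphism $G\to H$ is induced by a homeomorphism $D(X,G)\to D(Y,H)$ [FR, Theorem 2.3].

Later, Ben-Ami [B] treated completely metrizable spaces with nonmeagre orbits. Ben-Ami and Rubin [BR] treated groups that are generated, for every open cover, by elements supported in members of the cover. The recent papers [BEM, G] concern locally compact spaces. Whether the class of all locally convex spaces is faithful is stated as open in [FR, §4], and I know of no subsequent answer.

### New results

Let $\upsilon X$ be the Hewitt realcompactification of a Tychonoff space $X$, and let $g^\upsilon$ denote the extension of a continuous map $g$.

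A *box* of $(X,G)$ is an open set $B\subseteq X$, identified with a product $S\times\mathbb R$, such that $G$ contains every homeomorphism of $X$ that is supported in $B$ and maps each line $\{s\}\times\mathbb R$ increasingly onto itself. The space $S$ is arbitrary. For $G=\mathrm{Homeo}(X)$, every open set of the form $S\times \mathbb R$ is a box.

**Theorem 1.** *Let $X,Y$ be Tychonoff. Suppose that in both $(X,G)$ and $(Y,H)$ every orbit is somewhere dense and the boxes have dense union. Then for every isomorphism $\varphi:G\to H$ there is a homeomorphism $\tau:\upsilon X\to\upsilon Y$ with*
$$\varphi(g)^\upsilon=\tau g^\upsilon\tau^{-1}\qquad(g\in G).$$
*If both spaces are realcompact, or both have $G_\delta$ points, then $\tau(X)=Y$.*

*The hypotheses hold for $(X,\mathrm{Homeo}(X))$ whenever $X$ is a homogeneous Tychonoff space with a nontrivial flow (continuous $\mathbb R$-action).*

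**Theorem 2.** *Let $X,Y$ be Tychonoff spaces locally homeomorphic to open subsets of arbitrary TVS $E,F$, respectively. Then Theorem 1 applies to every isomorphism $\mathrm{Homeo}(X)\to\mathrm{Homeo}(Y)$. If $E$ is normal, or sequentially complete, or has $G_\delta$ points, then $\tau(X)=Y$, with no assumption on $F$.*

So local convexity is unnecessary, and either of the two Leiderman–Rubin hypotheses suffices, even on one side only. In general, however, the realcompactification cannot be avoided.

**Theorem 3.** *There are non-homeomorphic dense linear subspaces $E,F$ of $\mathbb R^{\mathfrak c}$ with $\mathrm{Homeo}(E)\cong\mathrm{Homeo}(F)$. In particular, the class of locally convex spaces is not faithful.*

The abstract theorem of [FR] does not require boxes, so Theorem 1 does not formally contain it. Our method strengthens that theorem too. Define *weakly flexible* by replacing (†) with:

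> (‡) For each nonempty open $W\subseteq V$, some $g\in G$ fixes infinitely many points of $A$ and sends infinitely many points of $A$ into $W\cup(X\setminus U)$.

**Theorem 4.** *The Fonf–Rubin theorem remains true when (c) is replaced by the condition that the weakly flexible sets have dense union.*

This is a strict extension even for Banach spaces. It applies to groups of finite-dimensional perturbations of the identity, which have no flexible sets (Corollary 10).

## 2. Preliminaries

We use the following facts [GJ, Chapter 8].

* The space $\upsilon X$ is the unique realcompact space in which $X$ is dense and to which every $f\in C(X)$ extends continuously.
* Continuous maps from $X$ to realcompact spaces, in particular to separable metric spaces, extend to $\upsilon X$.
* A filter on $X$ converges in $\upsilon X$ exactly when every $f\in C(X)$ has a finite limit along it.
* Every nonempty $G_\delta$ subset of $\upsilon X$ meets $X$.

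Let $\mathrm{Ro}(X)$ be the Boolean algebra of regular open sets.

**Rubin's theorem** ([R2]; [FR, Theorem 2.4]). *Let $G,H$ be locally moving on $X,Y$, and let $g\mapsto g^*$ be an isomorphism $G\to H$. There is a Boolean isomorphism $U\mapsto U^*$ from $\mathrm{Ro}(X)$ onto $\mathrm{Ro}(Y)$ with $(gU)^*=g^*U^*$.*

In this situation, for $y\in Y$, let $N_y$ be the filter on $X$ generated by
$$\{U\in \mathrm{Ro}(X):y\in U^*\}.$$
Then $gN_y=N_{g^*y}$. Filters $N_x$ on $Y$ are defined symmetrically. We write $\bar f(y)=\lim_{N_y}f$ when the limit exists.

**Lemma 5.**

1. *If every member of $N_y$ contains a fixed point of $g\in G$, then $gN_y=N_y$.*
2. *If $f$ maps $U\in\mathrm{Ro}(X)$ into a regular space, then $\bar f$ is continuous on the subset of $U^*$ where it exists.*

*Proof.* (1) If $g^*y\ne y$, choose $U^*\ni y$ disjoint from $g^*U^*$. Then $U\in N_y$ and $gU\cap U=\emptyset$, a contradiction.

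(2) Given a closed neighbourhood $C$ of $\bar f(y)$, choose a regular open $W\subseteq U$ with $y\in W^*$ and $f(W)\subseteq C$. All values of $\bar f$ on $W^*$ lie in $C$. ∎

Part (1) is a filter version of the idea behind dissection in [FR].

## 3. Proof of Theorem 1

### Shears

Let $O\subseteq X$ be nonempty and open. By shrinking a box and reparametrizing its second coordinate, we find a box $B=S\times\mathbb R\subseteq O$ and a continuous $\chi:S\to[0,1]$ such that
$$S_0:=\operatorname{int}\{\chi=1\}\neq\emptyset,\qquad \operatorname{cl}_X\big(\{\chi>0\}\times[-2,2]\big)\subseteq B.$$
The sets $U=S_0\times(-1,1)$ and $V=S_0\times(-\frac12,\frac12)$ are regular open in $X$. We regard the coordinate $t$, and all functions on $S$, as functions on $B$.

Let $k:S\times\mathbb R\to\mathbb R$ be continuous, strictly increasing in $t$, and equal to $t$ for $|t|\ge2$. Then
$$g_k(s,t)=\big(s,\ \chi(s)k(s,t)+(1-\chi(s))t\big),$$
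extended by the identity, is a homeomorphism belonging to $G$. On $U$ we have $t\circ g_k=k$. In particular:

> (∗) Every nonempty open $O$ supports a nontrivial $g\in G$ such that each $x\in O$ is joined to $gx$ by a path in $O$.

The same holds for $(Y,H)$. Both groups are thus locally moving, and Section 2 applies with $g^*=\varphi(g)$.

Call $y\in Y$ *real* if $N_y$ converges in $\upsilon X$. The set of real points is $H$-invariant. Steps 1–4 show that it is all of $Y$.

### Step 1. If $y\in U^*$, then $t$ and every bounded $f\in C(S)$ converge along $N_y$.

Suppose $a=\liminf_{N_y}t<b=\limsup_{N_y}t$. Choose $k$ independent of $s$, equal to the identity for $t\le(a+b)/2$, and with $k(b)>b$. Every member of $N_y$ contains a fixed point of $g_k$, so $g_kN_y=N_y$. But $\limsup_{N_y}t\circ g_k=k(b)>b$, a contradiction.

Suppose $f$ does not converge. After composing it with a continuous function, we may assume that $0\le f\le1$ and that every member of $N_y$ meets both $\{f=0\}$ and $\{f=1\}$. Put
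$$k(s,t)=t+\tfrac12f(s)\max(0,2-|t|).$$
Again $g_kN_y=N_y$, so $k-t\to0$ along $N_y$. But $k-t\ge\frac12$ on $U\cap\{f=1\}$, a contradiction.

### Step 2. If $y\in U^*$ is not real, there is $\rho\in C(S)$ with $\rho\ge1$ and $\bar\rho(y)=\infty$.

By Step 1 applied to $\arctan f$, every $f\in C(S)$ has a limit in $[-\infty,\infty]$ along $N_y$. If one of these limits is infinite, take $\rho=1+|f|$.

Otherwise the projection of $N_y$ to $S$ converges in $\upsilon S$. Let $\psi\in C(X)$. The map $s\mapsto\psi(s,\cdot)$ from $S$ to the separable Banach space $C[-1,1]$ is continuous, so it extends to $\upsilon S$. It therefore converges in norm along $N_y$ to some $\psi_0$. Hence $\psi\to\psi_0(\bar t(y))$ along $N_y$. As $\psi$ was arbitrary, $y$ is real, contrary to assumption.

### Step 3. Paths starting at a non-real point.

*Let $\gamma:[0,1]\to U^*$ be a path with $\gamma(0)$ not real. Then $\bar t\circ\gamma$ is constant. If $\gamma$ lies in $V^*$, then $\bar f\circ\gamma$ is also constant for every bounded $f\in C(S)$.*

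Take $\rho$ from Step 2 for $\gamma(0)$. By Step 1 and Lemma 5, both $\bar\rho:U^*\to[1,\infty]$ and $\overline{\sin\rho}:U^*\to[-1,1]$ exist and are continuous.

We claim that $\bar\rho\circ\gamma\equiv\infty$. Otherwise there are $u_0<u_1$ such that $\bar\rho\circ\gamma$ is infinite at $u_0$ and finite on $(u_0,u_1]$. On this interval $\overline{\sin\rho}\circ\gamma=\sin(\bar\rho\circ\gamma)$, which has no limit at $u_0$. This contradicts continuity.

Suppose $\theta=\bar t\circ\gamma$ is not constant. Only countably many of its level sets have interior. So there is $c$ strictly between $\min\theta$ and $\max\theta$ such that $\{\theta\ne c\}$ is dense. Choose $\varepsilon>0$ with $|c|+\varepsilon<1$.

Let $k(s,\cdot)$ be the identity outside $(-1,1)$, send $c\pm\varepsilon/\rho(s)$ to $c\pm\varepsilon$, and be affine on the three intervening intervals. Since $g_kU=U$, the function
$$w(u)=\bar t\big(g_k^*\gamma(u)\big)=\lim_{N_{\gamma(u)}}k$$
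is defined and continuous. As $\rho\to\infty$ along every $N_{\gamma(u)}$, we have $w\le c-\varepsilon$ where $\theta<c$, and $w\ge c+\varepsilon$ where $\theta>c$. By density, $|w-c|\ge\varepsilon$ everywhere. Yet $w$ takes values on both sides of $c$, a contradiction. So $\theta$ is constant.

Now let $\gamma$ lie in $V^*$, so that $|\theta|\le\frac12$. We may assume $0\le f\le1$. For $k=t+\frac12f\max(0,1-|t|)$, the path $g_k^*\gamma$ lies in $U^*$ and starts at a non-real point. By what was just proved,
$$\bar t\circ g_k^*\circ\gamma=\theta+\tfrac12(1-|\theta|)\,\bar f\circ\gamma$$
is constant. Hence so is $\bar f\circ\gamma$.

### Step 4. Every point of $Y$ is real.

Apply (∗) to $V^*\subseteq Y$, obtaining $g^*\neq1$. Choose a nonempty regular open $W\subseteq V$ with $g^*W^*\cap W^*=\emptyset$. Then $gV=V$ and $gW\cap W=\emptyset$.

Fix $x\in W$. The distinct points $x,gx\in V$ are separated by a function $\psi$ that is either $t$ or a bounded member of $C(S)$. After shrinking $W$, the sets $\psi(W)$ and $\psi(gW)$ have disjoint closures. Hence $\bar\psi(y)\ne\bar\psi(g^*y)$ for all $y\in W^*$. Since $y$ and $g^*y$ are joined by a path in $V^*$, Step 3 shows that every $y\in W^*$ is real.

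The initial open set $O\supseteq W$ was arbitrary, so the set of real points has dense interior. Every orbit is somewhere dense and therefore meets this invariant set. Thus all points are real.

### Step 5. The homeomorphism.

The map $j:Y\to\upsilon X$, $j(y)=\lim N_y$, is equivariant, and it is continuous by Lemma 5. Symmetrically we obtain $i:X\to\upsilon Y$.

If $x\in W\in\mathrm{Ro}(X)$, then $i(x)\in\operatorname{cl}_{\upsilon Y}W^*$ and $j(W^*)\subseteq\operatorname{cl}_{\upsilon X}W$. So $j^\upsilon i(x)\in \operatorname{cl}_{\upsilon X}W$ for every such $W$, which gives $j^\upsilon i(x)=x$. By density and symmetry, $\tau=i^\upsilon$ is an equivariant homeomorphism with inverse $j^\upsilon$.

Identify $\upsilon X$ and $\upsilon Y$ through $\tau$. If both spaces are realcompact, then $X=Y$. If $y$ is a $G_\delta$ point of $Y$, write $\{y\}=Y\cap Q$ with $Q$ a $G_\delta$ set in $\upsilon Y$. The $G_\delta$ set $Q\setminus\{y\}$ misses $Y$, so it is empty. Since $Q$ meets $X$, we get $y\in X$. By symmetry, $X=Y$ when both have $G_\delta$ points.

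The last assertion of Theorem 1 follows from the classical flow-box construction, which goes back to Whitney.

**Lemma 6.** *A point $x_0$ of a Tychonoff space that is moved by a flow $\phi$ has an open neighbourhood homeomorphic to some $S\times\mathbb R$.*

*Proof.* Choose $T>0$ and a continuous $f$ with $f(\phi_Tx_0)>f(x_0)$. The function $\theta(x)=\int_0^Tf(\phi_ux)\,du$ is continuous, and its derivative along the flow is $f\circ\phi_T-f$. So there are an open $O\ni x_0$ and $\varepsilon>0$ such that $t\mapsto\theta(\phi_tx)$ is strictly increasing on $[-2\varepsilon,2\varepsilon]$ for all $x\in O$.

Put $S=\{x\in O:\theta(x)=\theta(x_0)\}$. The map $(s,t)\mapsto\phi_ts$ is continuous and injective on $S\times(-\varepsilon,\varepsilon)$. To see that it is open, fix $(s,t)$, an open $O'$ with $s\in O'\subseteq O$, and a sufficiently small $\delta>0$. For $x$ near $\phi_ts$, the points $\phi_{u-t}x$ with $|u|\le\delta$ lie in $O'$, and $\theta(\phi_{u-t}x)-\theta(x_0)$ has opposite signs at $u=\pm\delta$. So $x$ lies in the image of $(S\cap O')\times(t-\delta,t+\delta)$. ∎

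This completes the proof of Theorem 1.

## 4. Proof of Theorem 2

**Lemma 7.** *Let $\phi$ be a flow and $a$ a continuous real function with $|a(\phi_tx)-a(x)|\le|t|/2$ for all $x,t$. Then $x\mapsto\phi_{a(x)}x$ is a homeomorphism. The hypothesis holds for $a(x)=\frac12\int_0^1\chi(\phi_ux)\,du$ whenever $\chi$ is continuous with values in $[0,1]$.*

*Proof.* Let $b(x)$ be the unique fixed point of the contraction $t\mapsto-a(\phi_tx)$. Then $x\mapsto\phi_{b(x)}x$ is the inverse map. It is continuous because
$$|b(x)-b(x')|\le2\,\big|a(\phi_{b(x)}x)-a(\phi_{b(x)}x')\big|.\tag{1}$$
For the last claim, the derivative of $a$ along the flow is $\frac12(\chi\circ\phi_1-\chi)$. ∎

Let $O$ be a neighbourhood of $0$ in a TVS. Choose balanced open neighbourhoods $V,W$ of $0$ and a continuous $[0,1]$-valued function $\chi$ such that $\operatorname{cl}(V+V)\subseteq O$, $\chi=0$ off $V$, and $\chi=1$ on $W+W$. Lemma 7 gives two kinds of homeomorphisms supported in $O$.

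* **Local translations.** For $v\in W$, use the flow $z\mapsto z+tv$. The resulting map $z\mapsto z+a(z)v$ is translation by $v/2$ on $W$.
* **Local contractions.** Use the flow $z\mapsto e^tz$. The inverse $h$ of the resulting map is multiplication by $e^{-1/2}$ on $e^{-1/2}W$. Thus $h^nz\to0$ for all $z$ in this neighbourhood.

For small $O$, these maps transfer through charts to $X$ or $Y$ and extend by the identity. So all orbits are open. Lemma 6, applied to a translation flow, gives boxes around every point. Hence Theorem 1 applies.

Each of the three assumptions on $E$ implies the following property.

> (S) A sequence in $E$ converges if every continuous real function converges along it.

Indeed, (S) holds in every normal space. Such a sequence has a cluster point, since otherwise Tietze's theorem gives a function unbounded on it. By complete regularity it converges to that cluster point.

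Applying this to metric quotients, we see that such a sequence in any TVS converges for each continuous pseudometric. It is therefore Cauchy, which settles the sequentially complete case. If $\{0\}$ is $G_\delta$, then $E$ has a continuous metric $d_0$. For every continuous pseudometric $d$, the sequence converges in $d+d_0$, necessarily to its $d_0$-limit. So it converges in $E$.

Now assume (S), and identify $Z=\upsilon X=\upsilon Y$ through $\tau$. A single group then acts on $Z$, preserving $X$ and $Y$.

*Every $y\in Y$ is the limit of a sequence in $X$.* Take a local contraction $h$ of $Y$ at $y$, and an open $Q\ni y$ in $Z$ such that $h^nz\to y$ for all $z\in Q\cap Y$. Pick $x\in Q\cap X$. For $f\in C(Z)$, the set
$$\{z\in Q: f(h^nz)=f(h^nx)\text{ for all }n\}$$
is a nonempty $G_\delta$, so it meets $Y$. Therefore $f(h^nx)\to f(y)$. Thus $x_n:=h^nx\to y$.

Let $\chi\in C(X)$ have support $K$ that lies in a chart and is also closed in $E$. Suppose $\chi^\upsilon(y)>0$. Then $x_n\in K$ eventually. For $f\in C(E)$, the function $f\chi$, extended by zero, is in $C(X)$. Hence $f(x_n)=(f\chi)(x_n)/\chi(x_n)$ converges. By (S), $(x_n)$ converges in $K$, so $y\in X$.

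The open sets $\{\chi^\upsilon>0\}$ cover $X$, so their union $\Omega$ is dense and open in $Z$. We have shown that $\Omega\cap Y\subseteq X$. The invariant set $X\cap Y$ is therefore dense in both $X$ and $Y$. Since orbits in both spaces are open, $X=X\cap Y=Y$. ∎

## 5. Proof of Theorem 3

We construct a linear subspace of $\mathbb R^{\mathfrak c}$ whose *complement* is homeomorphic to another linear subspace.

Lemma 8 is modelled on the predimension inequality in Hrushovski's fusion construction. Obtaining such inequalities from generic polynomials is an idea found in Koiran's work on Zilber's generic functions. Lemma 9 adapts the fixed-point proof of the Cantor–Bernstein theorem.

We use three classical results.

* **Rado's theorem** [Ra]. A family of finite subsets of a vector space has a linearly independent system of representatives if, for every finite $n$, any $n$ members together span a space of dimension at least $n$.
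* **The Knaster–Tarski theorem.** An inclusion-preserving self-map of a power set has a fixed point.
* **The factorization lemma** [A, §0.2]. A continuous real function on a dense set $D\subseteq\mathbb R^I$ has the form $f_0\circ\mathrm{pr}_J$, with $J\subseteq I$ countable and $f_0$ continuous on $\mathrm{pr}_J(D)$.

### An ultrapower

Let $I$ be the set of finite subsets of $\mathbb R$, so $|I|=\mathfrak c$. Let $\mathcal U$ be an ultrafilter on $I$ containing $\{i:r\in i\}$ for every real $r$. Put $Z=\mathbb R^I$, and let $q:Z\to R=\mathbb R^I/\mathcal U$ be the quotient map. We regard $R$ as a real vector space.

No countable $J\subseteq I$ belongs to $\mathcal U$, since some real lies outside $\bigcup J$. Hence, for nonempty $M\subseteq R$, the set $q^{-1}(M)$ projects onto every countable subproduct. By the factorization lemma and the realcompactness of $Z$,
$$\upsilon\big(q^{-1}(M)\big)=Z\qquad(\emptyset\ne M\subseteq R).\tag{2}$$

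For each $i\in I$, choose a real polynomial $p_i$ of degree $d_i=2|i|+1$ and a countably infinite $C_i\subseteq\mathbb R$ such that:

* $p_i'>0$ everywhere;
* the $d_i+1$ coefficients of $p_i$, together with the elements of $C_i$, are algebraically independent over the countable field $K_i$ generated by the finite set $i$.

This is possible because all small perturbations of the coefficients of $x^{d_i}+x$ give polynomials with positive derivative.

The product map $\pi=\prod_i p_i$ is a homeomorphism of $Z$. It induces a bijection $p:R\to R$ with $q\pi=pq$.

Put $P=q(\prod_iC_i)$. Then $|P|=2^{\mathfrak c}$. Indeed, fix injections $e_i:\mathcal P(i)\to C_i$. The classes of $(e_i(T\cap i))_{i\in I}$, for $T\subseteq\mathbb R$, are pairwise distinct.

Write $\dim A$ for the dimension of the real span of $A$.

**Lemma 8.** *For every finite $A\subseteq R$,*
$$\dim A+\dim p(A)\ \ge\ |A|+|A\cap P|.$$

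*Proof.* Put $n=|A|$, $m=|A\cap P|$, $r=\dim A$ and $r'=\dim p(A)$. Express the elements of $A$ linearly in terms of $r$ of them, and those of $p(A)$ in terms of $r'$ of them. Choose representatives in $Z$ for the elements of $A$, and let $x_1,\dots,x_n$ be their $i$-th coordinates. For $\mathcal U$-almost every $i$:

* $|i|\ge n$, and $i$ contains all coefficients of the chosen linear relations;
* these relations hold among the $x_l$ and among the $p_i(x_l)$, respectively;
* the $x_l$ are distinct, and $m$ of them lie in $C_i$.

Fix such an $i$ and write $p_i=c_0+c_1x+\dots+c_dx^d$. The field
$$L=K_i\big(x_1,\dots,x_n,\ p_i(x_1),\dots,p_i(x_n),\ c_n,\dots,c_d\big)$$
has transcendence degree at most $r+r'+d+1-n$ over $K_i$. By Lagrange interpolation it also contains $c_0,\dots,c_{n-1}$. So it contains $d+1+m$ algebraically independent elements. Hence $r+r'\ge n+m$. ∎

**Lemma 9.** *For every map $\sigma:P\to R$ there is $M\subseteq R$ such that both $M$ and $p(R\setminus M)$ are linear subspaces, and*
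$$a\in M\iff\sigma(a)\in M\qquad(a\in P).$$

*Proof.* In $R\oplus R$, consider the following family of sets:

* for $a\notin P$, the set $\{(a,0),(0,p(a))\}$;
* for $a\in P$, the two singletons $\{(a,0)\}$ and $\{(0,p(a))\}$.

The members attached to a finite $A\subseteq R$ number $|A|+|A\cap P|$ and span a space of dimension $\dim A+\dim p(A)$. Deleting a singleton lowers the number by one and the dimension by at most one. So Lemma 8 gives Rado's condition.

An independent system of representatives yields sets $B_1,B_2\subseteq R$ such that $B_1$ and $p(B_2)$ are linearly independent and
$$B_1\cup B_2=R,\qquad P\subseteq B_1\cap B_2.$$
Enlarge them so that $B_1$ and $p(B_2)$ are bases of $R$. Extend $\sigma$ by the identity to $B_1\cap B_2$.

For $a\in R$, let $s_1(a)\subseteq B_1$ be the set of basis vectors occurring in the expansion of $a$. Let $s_2(a)$ be the set of $b\in B_2$ such that $p(b)$ occurs in the expansion of $p(a)$. For $M\subseteq R$, define $\Phi(M)$ by
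$$a\in\Phi(M)\iff\begin{cases}s_1(a)\subseteq M,&\text{if }a\notin B_1,\\ s_2(a)\cap M\ne\emptyset,&\text{if }a\notin B_2,\\ \sigma(a)\in M,&\text{if }a\in B_1\cap B_2.\end{cases}$$
The three cases partition $R$, and $\Phi$ preserves inclusion. Let $M=\Phi(M)$ be a fixed point.

The equivalence $a\in M\iff s_1(a)\subseteq M$ holds for $a\notin B_1$ by construction, and trivially for $a\in B_1$. Hence $M=\operatorname{span}(M\cap B_1)$. Likewise $a\notin M\iff s_2(a)\cap M=\emptyset$ holds for all $a$, so $p(R\setminus M)=\operatorname{span}p(B_2\setminus M)$. The third case gives the condition on $\sigma$. ∎

### The two spaces

By the Hewitt–Marczewski–Pondiczery theorem, $Z$ is separable. Thus $|\mathrm{Homeo}(Z)|\le|Z|^{\aleph_0}=2^{\mathfrak c}$. Choose distinct $a_h\in P$ for $h\in\mathrm{Homeo}(Z)$, and points $z_h\in q^{-1}(a_h)$. Put $\sigma(a_h)=q(h(z_h))$, and define $\sigma$ arbitrarily on the rest of $P$.

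Take $M$ from Lemma 9 and set
$$E=q^{-1}(M),\qquad F=q^{-1}\big(p(R\setminus M)\big)=\pi(Z\setminus E).$$
These are dense linear subspaces of $Z$, and $F$ is homeomorphic to $Z\setminus E$.

Both $M$ and $R\setminus M$ are nonempty, so (2) gives $\upsilon E=Z=\upsilon(Z\setminus E)$. Homeomorphisms of either set therefore extend uniquely to homeomorphisms of $Z$. Consequently
$$\mathrm{Homeo}(E)\cong\{h\in\mathrm{Homeo}(Z):h(E)=E\}\cong\mathrm{Homeo}(Z\setminus E)\cong\mathrm{Homeo}(F).$$

If $E$ and $F$ were homeomorphic, (2) would give $h\in\mathrm{Homeo}(Z)$ with $h(E)=Z\setminus E$. Then $z_h\in E\iff h(z_h)\notin E$. But the choice of $\sigma$ gives $z_h\in E\iff h(z_h)\in E$. This contradiction proves Theorem 3. ∎

## 6. Proof of Theorem 4, and small groups

Use the notation of Section 2. Let $y\in D(Y,H)$, with orbit dense in $Q^*$ for some nonempty $Q\in\mathrm{Ro}(X)$. We show that $N_y$ converges to a point of $D(X,G)$.

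After moving $y$ within its orbit, we may assume that $N_y$ contains a weakly flexible set $U$, with associated dense set $D$. By first countability, $N_y$ has a decreasing base of open sets $U_n\subseteq U$. Neither space has isolated points, since the groups are locally moving. Separating $y$ from other points of $Y$ gives:

> (∗∗) Every nonempty open $V\subseteq X$ contains a nonempty open $W$ disjoint from some member of $N_y$.

*Every cluster point $x$ of $N_y$ lies in $D(X,G)$.* Given a nonempty regular open $W\subseteq Q$, choose $g$ with $g^*y\in W^*$. Then $gx\in\operatorname{cl}W$. By regularity, the orbit of $x$ is dense in $Q$.

*There is at most one cluster point.* Suppose $x\ne x'$ are two. By (b), we may assume that the orbit of $x$ under the elements that are the identity near $x'$ is dense in some nonempty open $V$. Take $W$ from (∗∗), and such an element $g$ with $gx\in W$. Lemma 5 gives $gN_y=N_y$. So $gx\in W$ is a cluster point of $N_y$, which is impossible.

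*Every sequence of distinct points $a_n\in U_n\cap D$ accumulates in $X$.* Otherwise take $V$ for $A=\{a_n:n\in\mathbb N\}$, then $W$ from (∗∗), and then $g$ from (‡). Each member of $N_y$ contains almost all $a_n$, so $gN_y=N_y$ by Lemma 5. Therefore almost all $ga_n$ lie in $U\setminus W\in N_y$, contrary to (‡).

Accumulation points of such sequences are cluster points of $N_y$. So $N_y$ has exactly one cluster point $x$. If a closed neighbourhood $C$ of $x$ contained no $U_n$, distinct points $a_n\in(U_n\setminus C)\cap D$ would produce a second one. Hence $N_y\to x$.

We obtain a continuous equivariant map $j:D(Y,H)\to D(X,G)$, $j(y)=\lim N_y$, and symmetrically a map $i$ in the other direction. If $j(y)\in W\in\mathrm{Ro}(X)$, then $W\in N_y$, so $y\in W^*$. Thus $y$ lies in every member of $N_{j(y)}$, and $i(j(y))=y$. By symmetry, $i=j^{-1}$. ∎

For the application, let $X$ be a nonempty open subset of a metrizable TVS $E$ with an invariant metric. Let $\Sigma(X)$ be the group generated by the restrictions to $X$ of the maps
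$$z\mapsto z+a(z)v.$$
Here $v\in E$, and $a:E\to[0,1]$ is locally Lipschitz, has metrically bounded support contained in $X$, and satisfies $|a(z+tv)-a(z)|\le|t|/2$.

**Corollary 10.** *The class of all such pairs $(X,G)$ with $\Sigma(X)\le G\le\mathrm{Homeo}(X)$ is faithful.*

*Proof.* With $O\subseteq X$ bounded and $\chi$ Lipschitz, the local translations of Section 4 belong to $\Sigma(X)$. This gives (a), (b) and $D(X,G)=X$. It remains to find a weakly flexible neighbourhood of a given point, which we may take to be $0$.

Fix a local translation $z\mapsto z+a(z)v$ with $v\ne0$ and $a=\frac12$ on $W$. Choose a balanced open neighbourhood $U\subseteq W$ of $0$ with $v/2\notin U+U$. Then $\operatorname{cl}U\subseteq X$ and $v\notin\operatorname{cl}U$. Let $z_n\in U$ be distinct points with no accumulation point in $X$, and hence none in $E$. Let $\kappa:E\to E/\mathbb Rv$ be the quotient map.

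The sequence $(\kappa z_n)$ has no convergent subsequence. Otherwise, along a subsequence, $z_n-t_nv$ converges for suitable reals $t_n$. A bounded subsequence of $(t_n)$ would make $(z_n)$ accumulate. So $|t_n|\to\infty$, and then $z_n/t_n\to v$ gives $v\in\operatorname{cl}U$, a contradiction.

Passing to a subsequence, we may thus assume that $A_0=\{\kappa z_{2n}\}$ and $A_1=\{\kappa z_{2n+1}\}$ are disjoint closed sets. For the quotient metric $d$, the function
$$f=\frac{d(\cdot,A_0)}{d(\cdot,A_0)+d(\cdot,A_1)}$$
is locally Lipschitz. The map $z\mapsto z+f(\kappa z)a(z)v$ belongs to $\Sigma(X)$. It fixes every $z_{2n}$ and moves every $z_{2n+1}$ out of $U$. So $U$ is weakly flexible, and Theorem 4 applies. ∎

By (1), the generators of $\Sigma(X)$ and their inverses are locally uniformly continuous. In a normed space they are locally bilipschitz "basic homeomorphisms" in the sense of [FR]. Corollary 10 therefore contains Theorems C(b) and D of [FR], and removes local convexity from the latter.

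Finally, let $E$ be normed and infinite-dimensional. For $g\in\Sigma(X)$, the displacements $gz-z$ form a bounded subset of a finite-dimensional space. So $g$ cannot send infinitely many points of a $\delta$-separated set into a set of diameter less than $\delta/2$. Every dense subset of a nonempty open set contains an infinite separated set. Hence $(X,\Sigma(X))$ has no nonempty flexible set, and Theorem 4 is strictly stronger than the Fonf–Rubin theorem.
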